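\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathcal C}
\newcommand{\Mm}{\mathcal M}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bff}{\mathbf f}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{A short derivation of the Debye layer for the Poisson--Boltzmann equation in a porous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Poisson--Boltzmann equation in a periodic pore space whose walls carry a prescribed charge. Let $\beta$ be the squared ratio of the pore size to the Debye length. Allaire, Dufr\^eche, Mikeli\'c and Piatnitski proved that, for large $\beta$, the potential differs from an explicit boundary layer by $O(\beta^{-3/2})$ in $L^1$, $O(\beta^{-5/4})$ in $L^2$ and $O(\beta^{-3/4})$ in $H^1$. We obtain the three estimates at once, by comparing the energy of the solution with that of one weighted competitor. The charge density only has to be bounded and in $H^1$ of the wall, and the latter condition is necessary. The same inequality sharpens their estimates for a prescribed surface potential. In a separate section we recover their small $\beta$ expansions from the implicit function theorem.
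\end{abstract}

\section{Introduction}

Since the work of Gouy and Chapman, the Poisson--Boltzmann equation has been the standard model for a dilute electrolyte at rest near a charged solid. In a porous material, such as a clay, the outcome depends on how the pore size $L$ compares with the Debye length $\lambda_D$, that is, on $\beta=(L/\lambda_D)^2$.
\begin{itemize}
\item For large $\beta$, the counterions screen the wall charge within a thin layer, called the Debye layer, and the rest of the pore is neutral.
\item For small $\beta$, the field fills the pore and drives the co-ions out. This is the Donnan effect.
\end{itemize}

The mathematical study of such layers goes back to Vishik and Lyusternik \cite{VL} and, for semilinear equations, to Fife \cite{Fife}. One-dimensional electrolytes are treated in \cite{BCEJ,PJ}. Allaire, Dufr\^eche, Mikeli\'c and Piatnitski \cite{ADMP} analysed both regimes in a general periodic geometry. Their main result \cite[Theorem 20]{ADMP} is an error estimate for the Debye layer under a prescribed surface charge. They rewrite the equation in curvilinear charts, estimate a residual in each chart, and glue the local layers with a partition of unity. They then test the error equation with a regularized sign function to get the $L^1$ bound, and use that bound in an energy estimate. We know of no other proof of this theorem. More recently, Lyu and Lin \cite{LL} and Lee, Moon and Yang \cite{LMY} obtained pointwise expansions with curvature terms for related problems with Robin conditions and constant data. They use boundary coordinates together with moving planes or comparison principles.

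Our aim is a shorter proof of the theorem of \cite{ADMP}. It combines two known ideas. The first is to approximate the potential and its flux separately, as in the hypercircle method of Prager and Synge \cite{PS}; Kraus, Nakov and Repin \cite{KNR} use this to bound numerical errors for the Poisson--Boltzmann equation. The second is the exponential weight of Agmon \cite{Agmon}, built on the distance to the boundary as is usual for the Robin Laplacian (see e.g.\ \cite{KKR}). The flux carries the boundary condition, so the layer is differentiated only once and the equation is never transformed. The weight confines the error to the layer, so the $L^1$ bound follows from the Cauchy--Schwarz inequality. We need no gluing, sign function, maximum principle or regularity theory for the solution.

Section \ref{model} presents the model and the main result. Section \ref{geo} recalls the geometry and the variational setting, and Section \ref{large} contains the proof. The last two sections are complements on which the proof does not depend. Section \ref{dir} deals with a prescribed surface potential and Section \ref{small} with small $\beta$.

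\section{The model and the main result}\label{model}

The fluid fills a connected open subset $Y_F$ of the unit torus $\mathbb T^D$, so that periodicity is built into all function spaces. The wall $S=\partial Y_F$ is nonempty and of class $C^2$, with unit normal $\bn$ pointing out of $Y_F$. The fluid contains $N$ ionic species, with valences $z_1<\dots<z_N$ such that $z_1<0<z_N$, and with reference concentrations $n_j^0>0$. Put
\[
\Cc(x)=\sum_{j=1}^N n_j^0e^{-z_jx},\qquad
\Phi(x)=\Cc'(x)=-\sum_{j=1}^N z_jn_j^0e^{-z_jx}.
\]
As in \cite{ADMP}, we assume bulk electroneutrality, $\Phi(0)=0$. In reduced units the potential $\Psi_\beta$ solves
\begin{equation}\label{PB}
-\Delta\Psi_\beta+\beta\Phi(\Psi_\beta)=0\quad\text{in }Y_F,\qquad
\nabla\Psi_\beta\cdot\bn=-\sigma\quad\text{on }S,
\end{equation}
where $\sigma$ is the surface charge density.

Let $d(y)$ be the distance from $y$ to $S$ and, for $y$ near $S$, let $\pi(y)$ be the nearest point of $S$. The Debye layer is
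\begin{equation}\label{bl}
\psi^{bl}(y)=-\frac{\chi(y)\,\sigma(\pi(y))}{\lambda}\,e^{-\lambda d(y)},
\qquad \lambda=\sqrt{\beta\Phi'(0)},
\end{equation}
where $\chi$ is a cut-off equal to $1$ near $S$. Theorem \ref{main} states that, for $\sigma\in H^1(S)\cap L^\infty(S)$ and all $\beta\ge1$,
\begin{equation}\label{rates}
\begin{gathered}
\|\Psi_\beta-\psi^{bl}\|_{L^1(Y_F)}\le C\beta^{-3/2},\qquad
\|\Psi_\beta-\psi^{bl}\|_{L^2(Y_F)}\le C\beta^{-5/4},\\
\|\Psi_\beta-\psi^{bl}\|_{H^1(Y_F)}\le C\beta^{-3/4}.
\end{gathered}
\end{equation}
Here and below $C$ denotes constants independent of $\beta$. These are the estimates of \cite[Theorem 20]{ADMP}; Remark \ref{compare} compares the hypotheses. The pointwise bounds which supplement that theorem in \cite{ADMP} are not discussed here.

\section{Geometry and existence theory}\label{geo}

\subsection{The collar of the pore wall}

The function $d$ is Lipschitz, with $|\nabla d|\le1$ a.e. We use the following standard facts \cite[Section 14.6]{GT}. For some $\mu>0$, the map $(z,t)\mapsto z-t\bn(z)$ is a $C^1$ diffeomorphism from $S\times[0,\mu]$ onto the collar $\{y\in\overline{Y_F}: d(y)\le\mu\}$, with inverse $(\pi,d)$. On the collar, $d$ is $C^2$ and $|\nabla d|=1$. On $S$, $\nabla d=-\bn$.

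Fix any Lipschitz function $\chi$ which equals $1$ near $S$ and vanishes for $d\ge\mu$. Products containing $\chi$ are understood to be zero outside the collar.

\begin{lemma}\label{collar}
Let $v\in H^1(S)\cap L^\infty(S)$. Then $s=\chi\,(v\circ\pi)$ belongs to $H^1(Y_F)\cap L^\infty(Y_F)$ and has trace $v$. Moreover, with $C$ independent of $k>0$,
\[
\int_{Y_F}(1+|\nabla s|)^2e^{-kd}\,dy\le \frac Ck .
\]
\end{lemma}

\begin{proof}
The first claim is clear in the variables $(z,t)$. In these variables $dy\le C\,dS(z)\,dt$ and $|\nabla s|\le C(|v(z)|+|\nabla_Sv(z)|)$. Hence the collar contributes at most $C(1+\|v\|_{H^1(S)}^2)\int_0^\infty e^{-kt}dt$ to the integral. The rest of $Y_F$ contributes at most $e^{-k\mu}\le 1/(k\mu)$.
\end{proof}

\subsection{Variational framework}

Define $a>0$ by $2a^2=\min(z_1^2n_1^0,\,z_N^2n_N^0)$. For every real $x$, one of $e^{-z_1x}$ and $e^{-z_Nx}$ is at least $1$. Therefore $\Phi'\ge2a^2$, and
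\begin{equation}\label{convex}
\Cc(x)-\Cc(x_0)\ge\Phi(x_0)(x-x_0)+a^2(x-x_0)^2\qquad(x,x_0\in\mathbb R).
\end{equation}
As in \cite{ADMP}, the solution $\Psi_\beta$ of \eqref{PB} is the minimizer over $H^1(Y_F)$ of
\[
J(\varphi)=\frac12\int_{Y_F}|\nabla\varphi|^2\,dy+\beta\int_{Y_F}\Cc(\varphi)\,dy+\int_S\sigma\varphi\,dS .
\]
It exists and is unique. Indeed, $J$ is strictly convex, finite at $0$, lower semicontinuous by Fatou's lemma, and coercive by \eqref{convex} with $x_0=0$. By convexity, any classical solution of \eqref{PB} is this minimizer.

\section{The limit of large $\beta$}\label{large}

From now on $\beta\ge1$, until Section \ref{small}.

\subsection{Formal asymptotics}

This paragraph only motivates the choices made below. If we neglect curvature and tangential derivatives and linearize $\Phi$ at $0$, then \eqref{PB} becomes $u''=\lambda^2u$, $u'(0)=\sigma$, along each normal line. The decaying solution is $-\lambda^{-1}\sigma e^{-\lambda d}$, which gives \eqref{bl}. Its normal flux $\sigma e^{-\lambda d}\nabla d$ satisfies the boundary condition exactly. We take this field as the approximate flux.

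\subsection{Rigorous error estimate}

We introduce the weight
\[
\omega=e^{kd},\qquad k=a\sqrt\beta .
\]
It is Lipschitz, $\omega\ge1$ and $\nabla\omega=k\omega\nabla d$. The next lemma bounds the error of an arbitrary approximate potential $\psi$, given an approximate flux $\bp$.

\begin{lemma}\label{key}
Let $\psi\in H^1(Y_F)\cap L^\infty(Y_F)$, and let $\bp\in H^1(Y_F)^D$ satisfy $\bp\cdot\bn=-\sigma$ on $S$. Set
\[
w=\Psi_\beta-\psi,\qquad \bff=\nabla\psi-\bp,\qquad g=\beta\Phi(\psi)-\dv\bp .
\]
Then
\begin{equation}\label{stab}
\int_{Y_F}\omega\,\big(|\nabla w|^2+k^2w^2\big)\,dy\le 8\int_{Y_F}\omega\,\big(|\bff|+|g|/k\big)^2\,dy .
\end{equation}
\end{lemma}

\begin{proof}
For $0<t<1/\max\omega$, the competitor $\Psi_\beta-t\omega w=(1-t\omega)\Psi_\beta+t\omega\psi$ is at each point a convex combination of $\Psi_\beta$ and $\psi$. Convexity and \eqref{convex} give
\[
\Cc(\Psi_\beta-t\omega w)-\Cc(\Psi_\beta)\le t\omega\big(\Cc(\psi)-\Cc(\Psi_\beta)\big)\le-t\omega\big(\Phi(\psi)w+a^2w^2\big).
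\]
Insert this in $J(\Psi_\beta-t\omega w)-J(\Psi_\beta)\ge0$, divide by $t$ and let $t\to0$. We find
\[
\int_{Y_F}\nabla\Psi_\beta\cdot\nabla(\omega w)\,dy+\int_{Y_F}\omega\big(\beta\Phi(\psi)w+k^2w^2\big)\,dy+\int_S\sigma\omega w\,dS\le0 .
\]
By the divergence theorem, the surface integral equals $-\int_{Y_F}\dv(\omega w\,\bp)\,dy$. Since $\nabla\Psi_\beta-\bp=\nabla w+\bff$ and $\nabla(\omega w)=\omega(\nabla w+kw\nabla d)$, this yields
\[
\int_{Y_F}\omega\Big((\nabla w+\bff)\cdot(\nabla w+kw\nabla d)+gw+k^2w^2\Big)\,dy\le0 .
\]
The cross term obeys $|kw\,\nabla w\cdot\nabla d|\le\frac12(|\nabla w|^2+k^2w^2)$, so
\[
\frac12\int_{Y_F}\omega\big(|\nabla w|^2+k^2w^2\big)\,dy\le\int_{Y_F}\omega\,\big(|\bff|+|g|/k\big)\big(|\nabla w|+k|w|\big)\,dy .
\]
The Cauchy--Schwarz inequality now gives \eqref{stab}.
\end{proof}

\begin{theorem}\label{main}
Let $\sigma\in H^1(S)\cap L^\infty(S)$, and let $\psi^{bl}$ be given by \eqref{bl}. Then the three estimates \eqref{rates} hold for all $\beta\ge1$.
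\end{theorem}

\begin{proof}
Put $s=\chi\,(\sigma\circ\pi)$ and $E=e^{-\lambda d}$. We apply Lemma \ref{key} with
\[
\psi=\psi^{bl}=-\lambda^{-1}sE,\qquad \bp=sE\,\nabla d .
\]
Both vanish outside the collar and are bounded and in $H^1$, and $\bp\cdot\bn=-\sigma$ on $S$. In the collar $|\nabla d|=1$, so $\dv\bp=E\dv(s\nabla d)+\lambda^2\psi$. As $\lambda^2=\beta\Phi'(0)$, we get
\[
\bff=-\lambda^{-1}E\,\nabla s,\qquad
g=\beta\big(\Phi(\psi)-\Phi'(0)\psi\big)-E\,(\nabla s\cdot\nabla d+s\Delta d).
\]
We have $|\psi|\le C\beta^{-1/2}E\le C$ and $\Phi(0)=0$. By Taylor's formula, the first term of $g$ is therefore bounded by $C\beta\psi^2\le CE$. Moreover $\lambda\ge k$, that is, $E\le\omega^{-1}$. Hence
\[
|\bff|+|g|/k\le C\beta^{-1/2}(1+|\nabla s|)\,\omega^{-1},
\]
and Lemmas \ref{key} and \ref{collar} give, for $w=\Psi_\beta-\psi^{bl}$,
\begin{equation}\label{weighted}
\int_{Y_F}\omega\big(|\nabla w|^2+\beta w^2\big)\,dy\le\frac C\beta\int_{Y_F}(1+|\nabla s|)^2e^{-kd}\,dy\le C\beta^{-3/2}.
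\end{equation}
Since $\omega\ge1$, this contains the $L^2$ and $H^1$ estimates. Finally, by Lemma \ref{collar} again,
\begin{equation}\label{L1}
\|w\|_{L^1(Y_F)}\le\Big(\int_{Y_F}\omega w^2\,dy\Big)^{1/2}\Big(\int_{Y_F}e^{-kd}\,dy\Big)^{1/2}\le C\beta^{-5/4}\beta^{-1/4}=C\beta^{-3/2}.
\end{equation}
This proves \eqref{rates}.
\end{proof}

\begin{remark}\label{compare}\rm
In \cite{ADMP} the layer is written as $\sum_{i\ge1}\zeta_i\psi_i^{bl}$, with a partition of unity $(\zeta_i)$. Each $\psi_i^{bl}$ is the function $-\lambda^{-1}(\sigma\circ\pi)e^{-\lambda d}$ read in a chart, so this sum is \eqref{bl} with $\chi=\sum_{i\ge1}\zeta_i$. Changing the cut-off away from $S$ alters it by $O(e^{-c\sqrt\beta})$ in $H^1$, for some $c>0$.

The standing assumptions of \cite{ADMP} are that $S$ is $C^3$ and $\sigma$ is continuous, although the residual computed there involves two derivatives of $\sigma$. Some regularity is unavoidable. If $\sigma\notin H^1(S)$, the variables $(z,t)$ show that $\psi^{bl}\notin H^1(Y_F)$, and the last estimate in \eqref{rates} fails. Theorem \ref{main} thus covers every continuous $\sigma$ for which \eqref{rates} can hold.
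\end{remark}

\section{Prescribed $\zeta$ potential on the wall}\label{dir}

In this section the boundary condition in \eqref{PB} is replaced by $\Psi_\beta=\zeta$ on $S$, with $\zeta\in H^1(S)\cap L^\infty(S)$. Thus $\Psi_\beta$ minimizes $J$, without its surface term, among functions with trace $\zeta$. Lemma \ref{key} remains true if $\psi=\zeta$ on $S$, with no boundary condition on $\bp$. The proof is unchanged, because $\omega w$ now has zero trace.

The layer profile is the nonlinear one of Gouy and Chapman. Let
\[
G(x)=\operatorname{sign}(x)\sqrt{2(\Cc(x)-\Cc(0))}=x\Big(2\int_0^1(1-\tau)\Phi'(\tau x)\,d\tau\Big)^{1/2}.
\]
This function is smooth and $GG'=\Phi$. By \eqref{convex}, $\frac12G(x)^2\le\Phi(x)x-a^2x^2\le\Phi(x)^2/(4a^2)$, and so $G'\ge a$. Define $P(r,\xi)$ for $\xi\ge0$ by $\partial_\xi P=-G(P)$ and $P(r,0)=r$. Then $\partial_\xi^2P=\Phi(P)$ and $P(0,\xi)=0$. Differentiating in $r$ gives
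\begin{equation}\label{decay}
0<\partial_rP=\exp\Big(-\int_0^\xi G'(P)\Big)\le e^{-a\xi},\qquad\text{hence}\quad |P(r,\xi)|\le|r|e^{-a\xi}.
\end{equation}

\begin{theorem}\label{thdir}
Let $s=\chi\,(\zeta\circ\pi)$ and $\psi=P(s,\sqrt\beta\,d)$. For all $\beta\ge1$, the error $w=\Psi_\beta-\psi$ satisfies
\[
\|w\|_{L^1(Y_F)}\le C\beta^{-1},\qquad \|w\|_{L^2(Y_F)}\le C\beta^{-3/4},\qquad \|w\|_{H^1(Y_F)}\le C\beta^{-1/4}.
\]
\end{theorem}

\begin{proof}
Take $\bp=-\sqrt\beta\,G(\psi)\nabla d$, which vanishes outside the collar. The chain rule and $GG'=\Phi$ give
\[
\bff=\partial_rP\,\nabla s,\qquad g=\sqrt\beta\,\big(G'(\psi)\,\bff\cdot\nabla d+G(\psi)\Delta d\big).
\]
By \eqref{decay}, $|\bff|+|g|/k\le C(1+|\nabla s|)\omega^{-1}$. Lemmas \ref{key} and \ref{collar} then bound the left side of \eqref{weighted} by $C\beta^{-1/2}$, and we conclude as in \eqref{L1}.
\end{proof}

Up to exponentially small terms, $\psi$ is the layer of \cite[Theorem 28]{ADMP}. The bounds stated there are $C\beta^{-1}$, $C\beta^{-1/2}$ and $C$.

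\section{The limit of small $\beta$}\label{small}

We return to \eqref{PB}, with $S$ and $\sigma$ smooth, and reprove \cite[Theorems 11 and 14]{ADMP}. Write $\Mm$ for the mean over $Y_F$. Fix an integer $m\ge0$ and $0<\alpha<1$, and put $X=C^{m+2,\alpha}(\overline{Y_F})$ and $Z=C^{m,\alpha}(\overline{Y_F})\times C^{m+1,\alpha}(S)$. We use two classical results.
\begin{itemize}
\item[(i)] For smooth $c>0$, the map $v\mapsto(-\Delta v+cv,\nabla v\cdot\bn)$ is an isomorphism from $X$ onto $Z$. For $c=0$, its kernel consists of the constants, and its range of the pairs $(h_1,h_2)$ with $\int_{Y_F}h_1\,dy+\int_Sh_2\,dS=0$ \cite[Section 6.7]{GT}.
\item[(ii)] Let $F$ be smooth. If smooth functions $u_-\le u_+$ satisfy $\nabla u_\pm\cdot\bn=-\sigma$ and $-\Delta u_-+F(u_-)\le0\le-\Delta u_++F(u_+)$, then $-\Delta u+F(u)=0$ has a smooth solution with $\nabla u\cdot\bn=-\sigma$ \cite{Amann}.
\end{itemize}
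The case $\int_S\sigma\,dS>0$ reduces to case (a) below by changing the signs of $\Psi_\beta$, $\sigma$ and the valences.

\begin{theorem}\label{thsmall}
The following expansions hold in $X$ as $\beta\to0$.

{\rm(a)} If $\int_S\sigma\,dS<0$, put $\delta_j=\beta^{1-z_j/z_1}$. Then
\[
\Psi_\beta=z_1^{-1}\log\beta+\varphi_0+\delta_2\varphi_1+O(\delta_2^2+\delta_3),
\]
with $\delta_3=0$ if $N=2$. Here $\nabla\varphi_0\cdot\bn=-\sigma$, $\nabla\varphi_1\cdot\bn=0$ and
\[
-\Delta\varphi_0=z_1n_1^0e^{-z_1\varphi_0},\qquad
-\Delta\varphi_1+z_1^2n_1^0e^{-z_1\varphi_0}\varphi_1=z_2n_2^0e^{-z_2\varphi_0}.
\]

{\rm(b)} If $\int_S\sigma\,dS=0$, then $\Psi_\beta=\Psi_0+\beta\Psi_1+O(\beta^2)$. Here $\nabla\Psi_0\cdot\bn=-\sigma$, $\nabla\Psi_1\cdot\bn=0$ and
\[
\Delta\Psi_0=0,\quad \Mm\Phi(\Psi_0)=0,\qquad \Delta\Psi_1=\Phi(\Psi_0),\quad \Mm\big(\Phi'(\Psi_0)\Psi_1\big)=0 .
\]
\end{theorem}

\begin{proof}
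By (i) there is a smooth $U$ with $-\Delta U=|Y_F|^{-1}\int_S\sigma\,dS$ and $\nabla U\cdot\bn=-\sigma$.

(a) Applying (ii) to $u_\pm=U\pm K$, with $K$ a large constant, produces $\varphi_0$. It is unique by strict monotonicity of the nonlinearity. For $\varphi=\Psi_\beta-z_1^{-1}\log\beta$, problem \eqref{PB} reads
\[
\Big(-\Delta\varphi-z_1n_1^0e^{-z_1\varphi}-\sum_{j\ge2}\delta_jz_jn_j^0e^{-z_j\varphi},\ \nabla\varphi\cdot\bn+\sigma\Big)=0 .
\]
Regard $\delta=(\delta_2,\dots,\delta_N)$ as a free parameter. The left side is a smooth map from $X\times\mathbb R^{N-1}$ to $Z$. It vanishes at $(\varphi_0,0)$, where its derivative in $\varphi$ is invertible by (i). The implicit function theorem gives a smooth branch of solutions $\varphi(\delta)$, with $\partial_{\delta_2}\varphi(0)=\varphi_1$. Since $0<1-z_2/z_1<1-z_3/z_1<\cdots$, uniqueness for \eqref{PB} and Taylor's formula give the claim.

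(b) As $\Phi$ is an increasing bijection of $\mathbb R$, adding a suitable constant to $U$ gives $\Psi_0$. Consider the equation
\[
\big(-\Delta\Psi+\beta\Phi(\Psi)+(1-\beta)\Mm\Phi(\Psi),\ \nabla\Psi\cdot\bn+\sigma\big)=0 .
\]
Integration over $Y_F$ shows that its solutions satisfy $\Mm\Phi(\Psi)=0$, so they solve \eqref{PB}. At $(\Psi,\beta)=(\Psi_0,0)$ its derivative in $\Psi$ is $v\mapsto(-\Delta v+\Mm(\Phi'(\Psi_0)v),\nabla v\cdot\bn)$. This is invertible by (i), because $\Phi'>0$. Hence $\Psi_\beta$ extends to a smooth function of $\beta$ near $0$, with value $\Psi_0$ at $0$. Differentiating the equation shows that its derivative at $0$ is $\Psi_1$.
\end{proof}

\end{document}
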